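\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\T}{\mathbf T}
\newcommand{\hT}{\hat{\mathbf T}}
\newcommand{\bG}{\overline\Gamma}
\newcommand{\bS}{\overline\Sigma}
\newcommand{\coef}[2]{\langle #1,\,#2\rangle_T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\title[Atomic bases by evaluation at friezes]{Atomic bases in types $A$ and $\widetilde A$\\ by evaluation at friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dupont and Thomas on atomic bases in
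types $A$ and $\widetilde A$. It uses only $2\times2$ determinants and the
specialisation of a cluster to $1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Cluster algebras}
Let $\cA$ be a coefficient-free cluster algebra \cite{FZ} with ambient field
$K$. An element of $\cA$ is \emph{positive} if, in every cluster, it is a
Laurent polynomial with coefficients in $\Z_{\geq0}$. The positive elements
form a semiring $\cA^+$. A $\Z$-basis $\mathcal B$ of $\cA$ is \emph{atomic} if
$\cA^+$ is exactly the set of $\Z_{\geq0}$-linear combinations of $\mathcal B$.
There is at most one such basis.

Sherman and Zelevinsky found atomic bases in rank two, in finite and affine
types \cite{SZ}. Cerulli Irelli found them in type $\widetilde A_{2,1}$
\cite{Ce1} and in types $ADE$ \cite{Ce2}. Dupont and Thomas \cite{DT} then
settled all types $\widetilde A_{p,q}$. Their proof combines expansion
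formulas, degree estimates and representations of quivers with potential, and
it quotes the existence of the generic basis. A second route goes through
scattering diagrams: theta functions \cite{GHKK} are atomic for the scattering
atlas \cite{Ma}, and Mandel and Qin \cite{MQ} identified them with bracelets.
That route covers all unpunctured surfaces.

The proof given here needs none of these tools. Positivity, spanning, linear
independence and atomicity are all derived from the description of the clusters
by triangulations.

We recall that description and state the results in the rest of this section.
Section~\ref{sec:A} proves the lemmas common to both types and deals with type
$A$. Section~\ref{sec:affine} deals with type $\widetilde A$.
Section~\ref{sec:loops}, which the proofs do not use, compares our formula for
loops with the one in \cite{DT}. Section~\ref{sec:example} gives an example.

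\subsection{Marked surfaces}\label{ss:surfaces}
Let $S$ be either the polygon $\Pi_n$ with $n+3$ vertices, $n\geq1$, or the
annulus $C_{p,q}$ with $p\geq1$ inner and $q\geq1$ outer marked points. An
\emph{arc} is a simple non-contractible curve between marked points, taken up
to isotopy, which is not a boundary segment. Arcs are \emph{compatible} if they
can be drawn without crossing. A \emph{triangulation} is a maximal set of
compatible arcs. It cuts $S$ into triangles, each with three distinct sides,
and any two triangulations are connected by flips \cite[\S\S2--3]{FST}.

The cluster algebra $\cA$ of $S$ has type $A_n$ or $\widetilde A_{p,q}$
respectively. The only result on cluster algebras that we quote is the
following \cite[Theorem 7.11]{FST}; see also \cite{FT}.

\begin{quote}
The cluster variables $x_\gamma$ of $\cA$ are indexed by the arcs, and the
clusters by the triangulations. If a flip exchanges the diagonals $\tau,\tau'$
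of a quadrilateral with successive sides $\alpha_1,\dots,\alpha_4$, then
\begin{equation}\label{eq:flip}
x_\tau x_{\tau'}=x_{\alpha_1}x_{\alpha_3}+x_{\alpha_2}x_{\alpha_4},
\end{equation}
where $x_\alpha=1$ for a boundary segment $\alpha$.
\end{quote}

Let $\T(S)$ be the set of finite multisets of pairwise compatible arcs. For a
multiset $\Gamma$, put $x_\Gamma=\prod_{\gamma\in\Gamma}x_\gamma$. The
$x_\Gamma$ with $\Gamma\in\T(S)$ are the cluster monomials. We write
$\Gamma\subset T$ if every arc of $\Gamma$ belongs to the triangulation $T$,
and $\Z[T^{\pm1}]$ for the Laurent polynomial ring of the cluster of $T$.

\subsection{Atomic bases in type $A$}
The method is easiest to see for the polygon.

\begin{theorem}[\cite{Ce2,DT}]\label{thm:A}
For $n\geq1$, the elements $x_\Gamma$ with $\Gamma\in\T(\Pi_n)$ form the atomic
basis of the cluster algebra of $\Pi_n$.
\end{theorem}

\subsection{Atomic bases in type $\widetilde A$}
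An arc of $C_{p,q}$ is \emph{bridging} if it joins the two boundary components,
and \emph{peripheral} otherwise. Every triangulation contains a bridging arc,
because its $1$-skeleton is connected. For $m\geq1$, the \emph{loop} $z_m$ is
the closed curve which winds $m$ times around the annulus, and $z=z_1$. Loops
are compatible with peripheral arcs but not with bridging arcs. Let
$\hT(C_{p,q})$ consist of the elements of $\T(C_{p,q})$ together with the
multisets $\bG\sqcup\{z_m\}$, where $m\geq1$ and $\bG\in\T(C_{p,q})$ has only
peripheral arcs.

Let $D$ be the Dehn twist along $z$, and let $F_m$ be the polynomial with
$F_m(t+t^{-1})=t^m+t^{-m}$. For a bridging arc $\beta$, put
\begin{equation}\label{eq:defz}
x_z=\frac{x_{D\beta}+x_{D^{-1}\beta}}{x_\beta},\qquad x_{z_m}=F_m(x_z).
\end{equation}
We shall see that these elements lie in $\cA$ and do not depend on $\beta$. By
Proposition~\ref{prop:walks}, they are the elements defined in \cite{DT} as
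sums over coloured walks. Our goal is the main theorem of that paper.

\begin{theorem}[{\cite[Theorem 1.2]{DT}}]\label{thm:affine}
For $p,q\geq1$, the elements $x_\Gamma$ with $\Gamma\in\hT(C_{p,q})$ form the
atomic basis of the cluster algebra of $C_{p,q}$.
\end{theorem}

\subsection{The method and its sources}
Set the variables of one cluster equal to $1$. Every cluster variable then
becomes a positive integer. A monomial in the chosen cluster has value $1$, so
its positive expansion in another cluster has no room for a different cluster
monomial, whose value is already at least $1$. This disposes of cluster
monomials. Loops are handled in the same way after multiplying by a bridging
arc, which turns a loop into a sum of two arcs. The same integer values drive
the induction which proves spanning.

Several ingredients are borrowed. Reading off a coefficient in a well chosen
cluster, far along a sequence of twists if a loop is present, is the strategy
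of \cite{SZ,DT}. Lemma~\ref{lem:monomials} is the \emph{proper Laurent monomial
property} of \cite{CLF,CKLP}. The closest arguments for it that we know are
those of Cao and Li \cite[Proposition 6.7]{CL}, who use positivity together
with denominator vectors, and of Cao \cite{Cao}, who uses Newton polytopes.
Specialising a cluster to $1$ gives the familiar unitary friezes. That the
other cluster variables then exceed $1$ is in \cite[Lemma 3.7]{CKLP} and
\cite{GM}. The model by vectors and traces comes from \cite{FG}. The identities
of Lemma~\ref{lem:skein} are known skein relations \cite{FG,MSW,Th}, also
studied for infinite friezes \cite{BFPT,GMV}. Our contribution is to run the
whole proof, loops included, by comparing values of friezes.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

In Sections \ref{ss:chords} and \ref{ss:lemmas}, $S$ is either the polygon or
the annulus.

\subsection{A determinantal formula for chords}\label{ss:chords}
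We work in the universal cover of $S$, and order its marked points along the
boundary. For the polygon, start at any vertex. For the annulus, the cover is a
horizontal strip. Number the lifts $\iota_j$ of the inner points from left to
right, and the lifts $o_j$ of the outer points from right to left, with
$j\in\Z$. The order is
\[
\cdots<\iota_0<\iota_1<\cdots\quad<\quad\cdots<o_0<o_1<\cdots.
\]
It is preserved by the deck transformation
$\theta\colon\iota_j\mapsto\iota_{j+p},\ o_j\mapsto o_{j-q}$.

A \emph{chord} $ab$ is an unordered pair of distinct marked points of the
cover. Two chords \emph{cross} if their four endpoints are distinct and
interlace. Two arcs are compatible if and only if no two of their lifts cross.
Every chord is a lift of an arc or of a boundary segment, except for
$\iota_j\iota_k$ with $|k-j|>p$ and $o_jo_k$ with $|k-j|>q$. A triangulation
$T$ lifts to a triangulation $\widetilde T$ of the cover. We count boundary
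segments among the \emph{edges} of $\widetilde T$.

\begin{lem}\label{lem:vectors}
There are vectors $v_a\in K^2$, indexed by the marked points of the cover, such
that $\det(v_a,v_b)=x_\gamma$ whenever $a<b$ and $ab$ lifts an arc or boundary
segment $\gamma$. They are unique up to the action of $\SL_2(K)$.
\end{lem}

\begin{proof}
First impose the condition only on the edges of one $\widetilde T$. On a single
edge it has a solution, unique up to $\SL_2(K)$. The triangles of
$\widetilde T$ are glued in a tree, so we can add them one at a time. Each
brings one new vertex, whose vector is uniquely fixed by its determinants with
the two independent vectors on the opposite side.

For $a<b<c<d$, the Pl\"ucker identity reads
\[
\det(v_a,v_c)\det(v_b,v_d)=\det(v_a,v_b)\det(v_c,v_d)+\det(v_a,v_d)\det(v_b,v_c).
\]
Comparing with \eqref{eq:flip}, we see that the condition still holds after a
flip of $T$. It therefore holds for every triangulation.
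\end{proof}

Put $x_{ab}=x_{ba}=\det(v_a,v_b)$ for $a\leq b$. The Pl\"ucker identity becomes
the \emph{Ptolemy relation}
\begin{equation}\label{eq:ptolemy}
x_{ab}x_{cd}=x_{ac}x_{bd}+x_{ad}x_{bc}\qquad\text{if $ab$ crosses $cd$.}
\end{equation}

\begin{lem}\label{lem:positive}
For every chord $ab$, the element $x_{ab}$ is non-zero and lies in $\cA^+$.
\end{lem}

\begin{proof}
If $x_{ab}$ is neither $1$ nor a cluster variable, then $a$ and $b$ lie on the
same side of the strip. Take a boundary segment $cd$ on the other side,
labelled so that $ac$ crosses $bd$. Then
$x_{ab}=x_{ac}x_{bd}-x_{ad}x_{bc}\in\cA$.

Now fix $T$. We show that $x_{ab}$ is a non-empty sum of Laurent monomials in
$T$, by induction on the finite number of edges of $\widetilde T$ crossing
$ab$. If there are none, $ab$ is an edge. Otherwise let $cd$ be the last edge
crossed on the way from $a$ to $b$, so that $bcd$ is a triangle of
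$\widetilde T$. Then $x_{ab}=(x_{ac}x_{bd}+x_{ad}x_{bc})/x_{cd}$. An edge which
crosses $ac$ or $ad$ also crosses $ab$, while $cd$ crosses only $ab$. So the
induction applies to $ac$ and $ad$.
\end{proof}

In particular, $\cA\subset\Z[T^{\pm1}]$ for every $T$.

\subsection{Friezes}\label{ss:lemmas}
A \emph{frieze} is a ring homomorphism $\phi\colon\cA\to\Z$ with
$\phi(x_\gamma)\geq1$ for every arc $\gamma$. By Lemma~\ref{lem:positive},
setting the variables of a triangulation $T$ equal to $1$ defines a frieze
$\phi_T$. For each $\Sigma\in\T(S)$, choose a triangulation $T\supset\Sigma$
and write $\phi_\Sigma=\phi_T$. Thus $\phi_\Sigma(x_\Sigma)=1$.

For any $T$, a frieze $\phi$ extends to a homomorphism $\Z[T^{\pm1}]\to\Q$
which is positive on Laurent monomials. Hence $\phi(f)\geq1$ for every non-zero
$f\in\cA^+$.

For $f\in\cA$ and a monomial $\mu$ in the cluster $T$, let $\coef{\mu}{f}$ be
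the coefficient of $\mu$ in the $T$-expansion of $f$. Everything rests on the
next observation.

\begin{lem}\label{lem:key}
Let $f\in\cA^+$, and suppose that $\phi(f)\leq\phi(\mu)$ for some frieze
$\phi$. Then either $f=\mu$ or $\coef{\mu}{f}=0$. In particular,
$\phi(f)<\phi(\mu)$ implies $\coef{\mu}{f}=0$.
\end{lem}

\begin{proof}
If $\coef{\mu}{f}\geq1$, then $f-\mu$ is a sum of Laurent monomials in $T$.
Since $\phi(f-\mu)\leq0$, this sum is empty.
\end{proof}

\begin{lem}\label{lem:monomials}
If $\Gamma,\Sigma\in\T(S)$ and $\Gamma\subset T$, then
$\coef{x_\Gamma}{x_\Sigma}=\delta_{\Gamma,\Sigma}$.
\end{lem}

\begin{proof}
The case $\Gamma=\Sigma$ is clear. Suppose that the coefficient is non-zero.
Take a triangulation $T'\supset\Sigma$ and put $\phi=\phi_{T'}$. Since
$\phi(x_\Sigma)=1\leq\phi(x_\Gamma)$, Lemma~\ref{lem:key} gives
$x_\Sigma=x_\Gamma$.

It remains to see that $\Sigma=\Gamma$. We have $\phi(x_\gamma)=1$ for all
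$\gamma\in\Gamma$. An arc $\gamma\notin T'$ crosses some $\tau\in T'$, and then
$\phi(x_\gamma)=\phi(x_\gamma x_\tau)\geq2$ by \eqref{eq:ptolemy}. So
$\Gamma\subset T'$, and we conclude by the algebraic independence of the
cluster $T'$.
\end{proof}

\subsection{End of the proof}
Let $S=\Pi_n$. Cluster monomials are positive by Lemma~\ref{lem:positive}.

To see that they span $\cA$, fix a frieze $\phi$ and let $w$ be a product of
cluster variables. If two of its arcs cross, \eqref{eq:ptolemy} writes $w$ as a
sum of two such products, each with a smaller positive value of $\phi$. By
induction on $\phi(w)$, it follows that $w$ is a sum of cluster monomials.

Finally, let $y=\sum\lambda_\Sigma x_\Sigma$. Lemma~\ref{lem:monomials} gives
$\lambda_\Gamma=\coef{x_\Gamma}{y}$ for any $T\supset\Gamma$. So all
$\lambda_\Gamma$ vanish if $y=0$, and all are non-negative if $y\in\cA^+$.
\qed

\section{Proof of Theorem \ref{thm:affine}}\label{sec:affine}

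From now on $S=C_{p,q}$, and we abbreviate $\T(S)$ and $\hT(S)$ to $\T$ and
$\hT$. We prove three statements.
\begin{enumerate}
\item[\textbf{(B1)}] Each $x_\Gamma$ with $\Gamma\in\hT$ lies in $\cA^+$.
\item[\textbf{(B2)}] These elements span $\cA$ over $\Z$.
\item[\textbf{(B3)}] For each finite set $\mathcal S\subset\hT$ and each
$\Gamma\in\mathcal S$, there is a linear form $\ell\colon\cA\to\Z$,
non-negative on $\cA^+$, with $\ell(x_\Sigma)=\delta_{\Gamma,\Sigma}$ for all
$\Sigma\in\mathcal S$.
\end{enumerate}
They imply the theorem. Indeed, if
$y=\sum_{\Sigma\in\mathcal S}\lambda_\Sigma x_\Sigma$, then \textbf{(B3)} gives
$\lambda_\Gamma=\ell(y)$. This is zero if $y=0$ and non-negative if
$y\in\cA^+$.

\subsection{A formula for loops}
The twist $D$ lifts to the map which acts as $\theta$ on the points $\iota_j$
and fixes the points $o_j$. It permutes the arcs, fixes the peripheral ones,
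and respects flips and the relations \eqref{eq:flip}. It therefore defines an
automorphism $D$ of $\cA$ with $D(x_\gamma)=x_{D\gamma}$.

The family $(v_{\theta a})$ also satisfies Lemma~\ref{lem:vectors}. So there is
$M\in\SL_2(K)$ with $Mv_a=v_{\theta a}$ for all $a$. Since
$M^m+M^{-m}=\tr(M^m)I$, we get
\begin{equation}\label{eq:CH}
\tr(M^m)\,v_a=v_{\theta^ma}+v_{\theta^{-m}a}.
\end{equation}

A \emph{word} is a product, possibly empty, of elements $x_\gamma$ where each
$\gamma$ is an arc or a loop.

\begin{lem}\label{lem:skein}
For $m\geq1$ we have $x_{z_m}=\tr(M^m)$. Moreover:
\begin{enumerate}
\item $x_{z_m}x_\beta=x_{D^m\beta}+x_{D^{-m}\beta}$ for every bridging arc
$\beta$;
\item $x_{z_k}x_{z_m}=x_{z_{k+m}}+x_{z_{k-m}}$ for $k>m$, and
$x_{z_m}^2=x_{z_{2m}}+2$;
\item for every chord $ab$, the element $x_{ab}$ is a non-empty sum of words.
\end{enumerate}
\end{lem}

\begin{proof}
Lift $\beta$ to $ab$ with $a$ inner, and apply $\det(-,v_b)$ to \eqref{eq:CH}.
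This gives $\tr(M^m)x_\beta=x_{D^m\beta}+x_{D^{-m}\beta}$. So $x_z=\tr M$ for
every choice of $\beta$ in \eqref{eq:defz}, and
$x_{z_m}=F_m(\tr M)=\tr(M^m)$. This proves (1), and (2) follows from the
definition of $F_m$.

For (3), only the chords $\iota_j\iota_k$ with $k-j>p$, and their outer
analogues, need an argument. We use induction on $k-j$. Choose $m\geq1$ with
$mp<k-j\leq(m+1)p$, and apply $\det(v_{\iota_j},-)$ to \eqref{eq:CH} with
$a=\iota_{k-mp}$. Since $k-2mp\leq j$, we obtain
\[
x_{\iota_j\iota_k}=x_{z_m}\,x_{\iota_j\iota_{k-mp}}+x_{\iota_{k-2mp}\iota_j}.
\]
The first term is a word. The second is zero or belongs to a chord of length
$2mp-(k-j)<k-j$. The outer side is identical, with $q$ in place of $p$.
\end{proof}

\subsection{Proof of \textbf{(B1)}}
Since $\det(v_{\iota_0},v_{\iota_1})=1$, Lemma~\ref{lem:positive} gives
\[
x_z=\tr M=\det(Mv_{\iota_0},v_{\iota_1})+\det(v_{\iota_0},Mv_{\iota_1})
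=x_{\iota_0\iota_{p+1}}-x_{\iota_1\iota_p}\in\cA .
\]
Hence $x_{z_m}\in\cA$. Given a triangulation $T$, pick a bridging arc
$\beta\in T$. Then $x_{z_m}=(x_{D^m\beta}+x_{D^{-m}\beta})/x_\beta$ is a
non-empty sum of Laurent monomials in $T$. So every word is a non-zero element
of $\cA^+$. \qed

\subsection{Proof of \textbf{(B2)}}
Words span $\cA$. Fix a frieze $\phi$; it takes a positive integer value on
each word. Let $w$ be a word which is not of the form $x_\Gamma$ with
$\Gamma\in\hT$. Then $w$ involves two crossing arcs, or a loop and a bridging
arc, or two loops. By \eqref{eq:ptolemy} and Lemma~\ref{lem:skein}, in each
case $w$ is a sum of at least two words. Each of them has a smaller value of
$\phi$, and we conclude by induction on $\phi(w)$. \qed

\subsection{Proof of \textbf{(B3)}}
For a bridging arc $\beta$, write $u_j=x_{D^j\beta}$ for $j\in\Z$.

\subsubsection{Technical lemmas}

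\begin{lem}\label{lem:convex}
For every frieze $\phi$, the sequence $\phi(u_j)$ is strictly increasing for
$j\gg0$ and strictly decreasing for $j\ll0$.
\end{lem}

\begin{proof}
Lift $D^j\beta$ to $ab$ with $a$ inner. The crossing chords $(\theta a)b$ and
$a(\theta b)$ lift $D^{j+1}\beta$ and $D^{j-1}\beta$, so
\[
u_{j+1}u_{j-1}=u_j^2+x_{a,\theta a}\,x_{b,\theta b}.
\]
Hence $\phi(u_{j+1})\phi(u_{j-1})>\phi(u_j)^2$, and so
$\phi(u_{j+1})+\phi(u_{j-1})>2\phi(u_j)$. The differences
$\phi(u_{j+1})-\phi(u_j)$ thus form a strictly increasing sequence of integers
indexed by $\Z$. They are positive for $j\gg0$ and negative for $j\ll0$.
\end{proof}

\begin{lem}\label{lem:twist}
Let $\bG,\bS\in\T$, where $\bS$ has only peripheral arcs. Let $T$ be a
triangulation containing $\bG$ and $\beta$. Then, for all $j\in\Z$,
\[
\coef{x_{\bG}\,u_0}{x_{\bS}\,u_j}=\delta_{j,0}\,\delta_{\bG,\bS}.
\]
\end{lem}

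\begin{proof}
If $j=0$, cancel $u_0$ and use Lemma~\ref{lem:monomials}. Let $j\neq0$ and put
$\phi=\phi_{\bS}$. By Lemma~\ref{lem:convex} there is $s$ with
$\phi(u_{j+s})<\phi(u_s)$: take $s\gg0$ if $j<0$, and $s\ll0$ if $j>0$. Since
$D$ fixes $x_{\bS}$, the frieze $\psi=\phi\circ D^s$ satisfies
\[
\psi(x_{\bS}\,u_j)=\phi(u_{j+s})<\phi(u_s)\leq\psi(x_{\bG}\,u_0).
\]
The coefficient vanishes by Lemma~\ref{lem:key}.
\end{proof}

\subsubsection{The linear form}
Write $\Gamma=\bG\sqcup\{z_m\}$ if $\Gamma$ contains a loop. Otherwise put
$\bG=\Gamma$ and $m=0$. Choose a triangulation $T\supset\bG$ and a bridging arc
$\beta\in T$.

If $m\geq1$, then $\bG$ is fixed by $D$, so we may replace $(T,\beta)$ by
$(D^rT,D^r\beta)$. This replaces $u_j$ by $u_{j+r}$. Since $\mathcal S$ is
finite, Lemma~\ref{lem:convex} shows that a large $r$ achieves
\begin{equation}\label{eq:far}
\phi_\Sigma(u_{-m})<\phi_\Sigma(u_0)\qquad\text{for all }\Sigma\in\mathcal S\cap\T.
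\end{equation}
For every $m\geq0$, define
\[
\ell(y)=\coef{x_{\bG}\,u_0}{y\,u_{-m}}.
\]
This form is non-negative on $\cA^+$, because $u_{-m}\in\cA^+$. We now compute
$\ell(x_\Sigma)$ for $\Sigma\in\mathcal S$.

\subsubsection{The case where $\Sigma$ has no loop}
If $m=0$, then
$\ell(x_\Sigma)=\coef{x_\Gamma}{x_\Sigma}=\delta_{\Gamma,\Sigma}$ by
Lemma~\ref{lem:monomials}. If $m\geq1$, then \eqref{eq:far} gives
\[
\phi_\Sigma(x_\Sigma\,u_{-m})=\phi_\Sigma(u_{-m})<\phi_\Sigma(u_0)\leq\phi_\Sigma(x_{\bG}\,u_0),
\]
so $\ell(x_\Sigma)=0=\delta_{\Gamma,\Sigma}$ by Lemma~\ref{lem:key}.

\subsubsection{The case where $\Sigma$ has a loop}
Write $\Sigma=\bS\sqcup\{z_k\}$ with $k\geq1$. By Lemma~\ref{lem:skein}(1),
\[
x_\Sigma\,u_{-m}=x_{\bS}\,u_{k-m}+x_{\bS}\,u_{-k-m}.
\]
As $-k-m\neq0$, Lemma~\ref{lem:twist} gives
$\ell(x_\Sigma)=\delta_{k,m}\,\delta_{\bG,\bS}=\delta_{\Gamma,\Sigma}$.

This proves \textbf{(B3)}, and with it Theorem~\ref{thm:affine}. \qed

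\section{Other descriptions of the loops}\label{sec:loops}

We check here that \eqref{eq:defz} agrees with the definition of $x_{z_m}$ in
\cite{DT}. Fix a triangulation $T$. List the bridging edges of $\widetilde T$
from left to right as $e_s$, $s\in\Z$, so that $\theta e_s=e_{s+N}$ for some
$N$.

Lifted to the strip, a \emph{coloured $m$-walk} of \cite{DT} is a
$\theta^m$-periodic walk along the edges of $\widetilde T$ with the following
properties. Its edges are signed $+$ and $-$ alternately, its negative edges
are bridging, and its bridging edges occur in strictly increasing order. Its
\emph{weight} is the product of the $x_e^{\pm1}$ over one period, with
exponents given by the signs.

\begin{prop}\label{prop:walks}
The element $x_{z_m}$ is the sum of the weights of the coloured $m$-walks.
\end{prop}

\begin{proof}
Write $e_s=a_sb_s$ and $e_{s+1}=a_sc_s$. Then $a_sb_sc_s$ is a triangle of
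$\widetilde T$, and $c_s$ lies between $a_s$ and $b_s$ in our order. Hence
\[
v_{c_s}=\frac{x_{e_{s+1}}}{x_{e_s}}\,v_{b_s}+\frac{x_{b_sc_s}}{x_{e_s}}\,v_{a_s}.
\]
The endpoints of each $e_s$ give a basis of $K^2$. Composing $mN$ successive
changes of basis gives the matrix of $M^m$. So $\tr(M^m)$ is a sum over the
sequences $(w_s)$ in which $w_s$ is an endpoint of $e_s$ and
$w_{s+mN}=\theta^mw_s$. Each sequence contributes the product, over one period,
of the following factors:
\[
\begin{array}{c|cccc}
(w_s,w_{s+1})&(a_s,a_s)&(b_s,c_s)&(a_s,c_s)&(b_s,a_s)\\ \hline
\text{factor}&1&x_{e_{s+1}}/x_{e_s}&x_{b_sc_s}/x_{e_s}&0
\end{array}
\]
Given a sequence with no zero factor, travel from $w_s$ to $w_{s+1}$ by staying
put, by the move $e_s^-e_{s+1}^+$, or by the move $e_s^-(b_sc_s)^+$,
respectively. Deleting all backtracks $e_s^+e_s^-$ leaves a coloured $m$-walk
of the same weight.

This is a bijection. Indeed, in a coloured walk, let $e_s^-$ end at $a$ and be
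followed by $f^+$. The bridging edges of the walk increase, so $f$ is either a
later bridging edge at $a$, or the side $b_tc_t$ where $e_t$ is the last
bridging edge at $a$. Insert a backtrack $e_l^+e_l^-$ for each bridging edge
$e_l$ at $a$ which lies strictly between $e_s$ and $f$, in order. Doing this
for every negative edge splits the walk into moves of the above form, in the
only possible way. In the remaining triangles the walk stays at $a_s$.
\end{proof}

\begin{rem}
Suppose that all arcs of $T$ are bridging, and write $x_s=x_{e_s}$ for
$s\in\Z/N\Z$. Draw an arrow $s\to s+1$ if $a_s$ is outer, and $s+1\to s$
otherwise. Every quiver of type $\widetilde A_{p,q}$ arises in this way. For
$m=1$, record a sequence by the set $E$ of indices $s$ such that $w_s$ is
inner. The table gives
\[
x_z=\frac1{x_1\cdots x_N}\sum_E\ \prod_{i\to j}x_j^{[i\in E]}\,x_i^{[j\notin E]},
\]
where $E$ runs over the sets of vertices that no arrow leaves, and a bracket is
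$1$ if its condition holds and $0$ otherwise. This is the Caldero--Chapoton
character \cite{CC} of the representation with a one-dimensional space at every
vertex and the identity on every arrow. Thus $x_z$ is the generic variable
$X_\delta$, and $x_{z_m}=F_m(X_\delta)$, as in \cite{DT}.
\end{rem}

\section{An example in type $\widetilde A_{1,1}$}\label{sec:example}

For $p=q=1$ the clusters are the pairs $\{u_j,u_{j+1}\}$, and
$u_{j-1}u_{j+1}=u_j^2+1$. The atomic basis consists of the monomials
$u_j^au_{j+1}^b$ and the elements $F_m(x_z)$ with $m\geq1$. For $\Gamma=\{z\}$,
our linear form is the coefficient of $u_r$ in the expansion of $y\,u_{r-1}$ in
the cluster $\{u_r,u_{r+1}\}$. It takes the value $1$ on $x_z$, since
$x_zu_{r-1}=u_r+u_{r-2}$.

Consider the cluster monomial $y=u_1u_2$. The frieze with $u_1=u_2=1$ takes the
values $5,2,1,1,2,5$ on $u_{-1},\dots,u_4$. So \eqref{eq:far} holds for
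$r\geq3$, and the form then vanishes on $y$. For $r=0$ it does not, because
$u_0$ occurs in
\[
y\,u_{-1}=\frac{(u_0^2+1)(u_1^2+1)}{u_0}.
\]
This is why the linear form in \textbf{(B3)} is allowed to depend on the finite
set $\mathcal S$.

\end{document}
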